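\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\scal}[2]{\left\langle #1, #2\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}

\title[Entropy of weighted sums]{Entropy of weighted sums: concavity for small weights and optimality of equal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropy of weighted sums of $n$ i.i.d.\ random vectors under a fixed covariance. For every non-Gaussian law with finite moments and a polynomially decaying characteristic function, we prove that equal weights are the unique nonnegative maximizer for all large $n$. This follows from a stronger fact: entropy is a concave function of the squared weights as long as all of them lie below a threshold independent of $n$. Thus the concavity conjectured by Ball, Nayar and Tkocz, which is false in general, holds after finitely many self-convolutions. For bounded densities with finite moments, polynomial decay is also necessary for this concavity. We also treat weights of both signs and, for large $n$, find the Gaussian quadratic forms of largest entropy.
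\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The differential entropy of a square integrable random vector $Y$ in $\R^d$ with density $p$ is $h(Y)=h(p)=-\int p\ln p$. We put $h(Y)=-\infty$ if there is no density. Let $G$ be a standard Gaussian vector in $\R^d$. If $Y$ is \emph{isotropic}, meaning that it is centered with identity covariance, then $h(G)-h(Y)$ is the relative entropy of $Y$ with respect to $G$. Along normalized sums of i.i.d.\ random variables with finite entropy this quantity tends to zero \cite{B86}, and it does so monotonically \cite{ABBN04}. Bartczak, Nayar and Zwara \cite{BNZ21} asked which weights bring a sum closest to the Gaussian when the number of summands is given.

\begin{prob}[\cite{BNZ21}]\label{prob}
Let $X_1,\dots,X_n$ be independent copies of $X$. Maximize $h(\sum_{i=1}^n a_iX_i)$ over $a$ in the unit sphere $S^{n-1}$, and over $a$ in $S^{n-1}_+=S^{n-1}\cap[0,\infty)^n$.
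\end{prob}

The problem is invariant under invertible affine maps of $X$, so we take $X$ isotropic. We write $\phi(t)=\E e^{\ii\scal{t}{X}}$ and denote by $\kappa_j$ the $j$th cumulant of $X$. It is a symmetric tensor, and $|\kappa_j|$ is its Hilbert--Schmidt norm. We set
\[
c_j=\frac{|\kappa_j|^2}{2\cdot j!},\qquad \sigma_j(a)=\sum_{i=1}^n a_i^j,\qquad \Delta_n=\Big\{\lambda\in[0,1]^n:\ \sum_{i=1}^n\lambda_i=1\Big\}.
\]
The vectors $G,X_1,X_2,\dots$ are always independent, and $\gamma$ is the density of $G$. Unless stated otherwise, constants $c,C>0$ may depend on the law of $X$, but not on $n$ or on the weights.

\begin{definition}
We say that $X$ has \emph{polynomial Fourier decay} if $|\phi(t)|\le C|t|^{-\e}$ for some $\e>0$ and all $t\ne0$. The \emph{order} of $X$ is the least $k\ge3$ with $\kappa_k\neq0$. An isotropic $X$ is \emph{admissible} if it has polynomial Fourier decay, has a finite order $k$, and $\E|X|^s<\infty$ for some $s>2k$.
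\end{definition}

The Gaussian law is determined by its moments, so a non-Gaussian vector with all moments finite has a finite order. Densities of bounded variation have polynomial Fourier decay. In particular, after normalization, all non-Gaussian log-concave vectors are admissible. So are all gamma variables, and so is the singular random matrix $GG^{T}$. Our main result solves Problem \ref{prob} on $S^{n-1}_+$ for every admissible law and all large $n$.

\begin{thm}\label{thm:max}
Let $X$ be admissible of order $k$. There exist $n_0$ and $c>0$ such that for all $n\ge n_0$ and $a\in S^{n-1}_+$,
\[
h\Big(\sum_{i=1}^n a_iX_i\Big)\le h\Big(\frac1{\sqrt n}\sum_{i=1}^nX_i\Big)-c\big(\sigma_k(a)^2-n^{2-k}\big).
\]
In particular, $a_1=\dots=a_n=1/\sqrt n$ is the only maximizer.
\end{thm}

To our knowledge, optimality of equal weights was previously known for three families of real random variables. Eskenazis, Nayar and Tkocz \cite{ENT18} proved it for Gaussian mixtures. Bartczak, Nayar and Zwara \cite{BNZ21} proved it for Gamma$(\alpha)$ variables when $n\ge1/\alpha$; see also \cite{CST22}. For the uniform law it was conjectured in \cite{ENT18} and settled recently. As described in \cite{K26}, Pang proved it for $n\ge150$, and Ky treated the remaining $n$ with computer assistance; see also \cite{S26}. Each of these proofs uses the special form of the law. Our $n_0$ is not explicit, so Theorem \ref{thm:max} does not recover these results for small $n$.

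Proposed general statements have turned out to be false. Ball, Nayar and Tkocz \cite{BNT16} showed that equal weights need not be optimal for $n=2$. They conjectured that for log-concave $X$ and $n=2$ the function
\begin{equation}\label{eq:BNT}
\Delta_n\ni\lambda\mapsto h\Big(\sum_{i=1}^n\sqrt{\lambda_i}X_i\Big)
\end{equation}
is concave. Eskenazis and Gavalakis \cite{EG23} proved concavity for real Gaussian mixtures and all $n$. For log-concave laws, Madiman, Nayar and Tkocz \cite{MNT20} showed that \eqref{eq:BNT} need not be Schur concave for large $n$, and Luo \cite{L26} disproved the conjecture itself. We deduce Theorem \ref{thm:max} from the next result, which says that concavity does hold once no single weight is large.

\begin{thm}\label{thm:concave}
Let $X$ be admissible of order $k$. There is $\delta>0$ such that for every $n\ge1$ the function
\[
H(\lambda)=h\Big(\sum_{i=1}^n\sqrt{\lambda_i}X_i+\Big(1-\sum_{i=1}^n\lambda_i\Big)^{1/2}G\Big)
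\]
is strictly concave, and strictly decreasing in each variable, on $\{\lambda\in[0,\delta]^n:\sum_i\lambda_i\le1\}$.

More precisely, let $\Phi(\lambda)=c_k(\sum_i\lambda_i^{k/2})^2$ and $0<\eta<1$. Then $\delta$ can be chosen so that, on this set, $H+(1-\eta)\Phi$ is concave and nonincreasing, while $H+(1+\eta)\Phi$ is convex and nondecreasing.
\end{thm}

Since $\delta$ does not depend on $n$, we also obtain laws for which Problem \ref{prob} on $S_+^{n-1}$ is solved for every $n$.

\begin{cor}\label{cor:powers}
Let $X$ be admissible and let $Y_1,Y_2,\dots$ be independent copies of $N^{-1/2}(X_1+\dots+X_N)$. If $N$ is large enough, then $h(\sum_{i=1}^n\sqrt{\lambda_i}Y_i)$ is strictly concave on the whole of $\Delta_n$ for every $n$. Moreover, $h(Y_1+Y_2)<h(Y_1+G)$.
\end{cor}

The last inequality is the one asked for in \cite[Question 12]{ENT18} and \cite[Question 5]{BNZ21}. Our next theorem shows that, for bounded densities, concavity itself forces Fourier decay.

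\begin{thm}\label{thm:converse}
Let $X$ be isotropic with a bounded density. If \eqref{eq:BNT} is concave for $n=3$, then $X$ has polynomial Fourier decay. If $X$ has a bounded density and all moments finite, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has polynomial Fourier decay;
\item[(ii)] there is $\delta>0$ such that \eqref{eq:BNT} is concave on $\Delta_n\cap[0,\delta]^n$ for every $n$;
\item[(iii)] there is $N$ such that \eqref{eq:BNT}, with $N^{-1/2}(X_1+\dots+X_N)$ in place of $X$, is concave for every $n$.
\end{itemize}
\end{thm}

In Section \ref{sec:examples} we show that no slower rate of decay suffices in Theorem \ref{thm:max}, that $n_0$ must depend on the law, and that the exponent $2k$ in Theorem \ref{thm:concave} cannot be lowered.

We turn to weights of both signs. For symmetric $X$ the signs play no role. For asymmetric $X$ they can cancel the odd cumulants, and the answer depends on the parity of $n$.

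\begin{thm}\label{thm:signs}
Let $X$ be admissible with all moments finite, and suppose that $\kappa_l\ne0$ for some odd $l\ge3$.
\begin{itemize}
\item[(a)] For all large even $n$, the maximizers of $h(\sum_i a_iX_i)$ on $S^{n-1}$ are exactly the vectors with $n/2$ coordinates equal to $n^{-1/2}$ and $n/2$ coordinates equal to $-n^{-1/2}$.
\item[(b)] Suppose that $\kappa_3\ne0$ and $\kappa_4\ne0$. For all large odd $n$ the maximizer is unique up to permutations and a global sign. It has $(n+1)/2$ coordinates equal to $u_n$ and $(n-1)/2$ coordinates equal to $-v_n$, where
\[
\sqrt n\,u_n=1-\frac1{3n}+O(n^{-3/2}),\qquad \sqrt n\,v_n=1+\frac1{3n}+O(n^{-3/2}).
\]
\end{itemize}
In both cases the maximum is $h(G)-(1+o(1))c_mn^{2-m}$, where $m\ge4$ is the least even integer with $\kappa_m\neq0$.
\end{thm}

For large $n$ of either parity this answers Questions 1 and 2 of \cite{BNZ21}, where no candidate was proposed in the odd case. We record the answer to the first of them.

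\begin{cor}\label{cor:forms}
Let $g$ be a standard Gaussian vector in $\R^n$, with $n$ large. Among the quadratic forms $\scal{Ag}{g}$ of a given positive variance, with $A$ symmetric, entropy is largest exactly when the vector of eigenvalues of $A$ is proportional to a maximizer from Theorem \ref{thm:signs} for $X=(g_1^2-1)/\sqrt2$. The relative entropy of such a form with respect to the Gaussian of the same mean and variance is $(3+o(1))/n^2$.
\end{cor}

For nonnegative forms the corresponding value, found in \cite{BNZ21}, is $(2/3+o(1))/n$.

The Edgeworth expansion for entropy \cite{BCG13} suggests that $h(G)-H\approx\Phi$. An approximation of values, however accurate, cannot locate the maximizer exactly. In the first example of Section \ref{sec:examples} the expansion holds to every order, and yet equal weights are not optimal for any $n\ge2$. Our main step is to bound the \emph{derivatives} of entropy with respect to the weights, uniformly in $n$ and with no lower bound on the densities.

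Section \ref{sec:reduction} derives Theorem \ref{thm:max} and the corollaries from Theorems \ref{thm:concave} and \ref{thm:signs}. The derivative bounds are proved in Section \ref{sec:method}. Theorems \ref{thm:concave}, \ref{thm:converse} and \ref{thm:signs} are proved in Sections \ref{sec:concave}, \ref{sec:converse} and \ref{sec:signs}. Section \ref{sec:examples} contains the examples and Section \ref{sec:open} some open problems. In Section \ref{sec:discussion} we give two applications and discuss the sources of our methods.

\section{Proofs of Theorem \ref{thm:max} and the corollaries}\label{sec:reduction}

For $a\in\R^n$ with $|a|\le1$ we put
\[
S_a=\sum_{i=1}^na_iX_i+\sqrt{1-|a|^2}\,G,\qquad D(a)=h(G)-h(S_a),
\]
and we write $p_a$ for the density of $S_a$. The function $D$ is even, invariant under permutations, and unchanged when zero coordinates are appended to $a$.

\begin{lemma}\label{lem:cumulant}
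If $j\ge3$ and $\E|X|^{2j}<\infty$, then $|\kappa_j|\,|\sigma_j(a)|\le C\sqrt{D(a)}$ for $a\in S^{n-1}$.
\end{lemma}

\begin{proof}
We may assume that $D(a)<\infty$. The Marcinkiewicz--Zygmund inequality gives $\E|S_a|^{2j}\le C$. Also $\int(\sqrt{p_a}-\sqrt\gamma)^2\le D(a)$. Hence for a monomial $Q$ of degree at most $j$,
\[
|\E Q(S_a)-\E Q(G)|^2\le\int(\sqrt{p_a}-\sqrt\gamma)^2\int Q^2(\sqrt{p_a}+\sqrt\gamma)^2\le CD(a).
\]
The $j$th cumulant is a polynomial in these moments, which stay bounded. It equals $\sigma_j(a)\kappa_j$ for $S_a$ and zero for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Take $\delta$ from Theorem \ref{thm:concave} with $\eta=1/2$. Let $n\ge1/\delta$ and $a^*=n^{-1/2}(1,\dots,1)$. On $\Delta_n\cap[0,\delta]^n$ the function $H+\Phi/2$ is concave and symmetric, so it is largest at the barycenter. This proves the inequality, with $c=c_k/2$, when $\max_ia_i^2\le\delta$.

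Since $H+3\Phi/2$ is nondecreasing and equals $h(G)$ at the origin,
\begin{equation}\label{eq:diag}
D(a^*)\le\tfrac32c_kn^{2-k}.
\end{equation}
If $\max_ia_i^2>\delta$, then $\delta^{k/2}\le\sigma_k(a)\le1$, and Lemma \ref{lem:cumulant} gives $D(a)\ge c'>0$. So $D(a)-D(a^*)\ge c'/2$ for large $n$, and the inequality follows. Finally, $\sigma_k\ge n^{1-k/2}$ on $S_+^{n-1}$, with equality only at $a^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
Let $N\ge1/\delta$. Restrict $H$ to vectors in which each of $\lambda_1/N,\dots,\lambda_n/N$ is repeated $N$ times. This gives strict concavity. The last claim follows from monotonicity, by comparing $\lambda=(\frac12,\frac12)$ with $\lambda=(\frac12,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
After diagonalizing, centering and scaling, the form becomes $\sum_ia_iX_i$ with $a\in S^{n-1}$ proportional to the vector of eigenvalues. Here $|\phi(t)|=(1+2t^2)^{-1/4}$, $\kappa_3=2\sqrt2$ and $\kappa_4=12$. So Theorem \ref{thm:signs} applies, with $m=4$ and $c_4=3$.
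\end{proof}

\section{Entropy as a smooth function of the weights}\label{sec:method}

Let $\mathcal P_K$ be the class of probability densities on $\R^d$ with $p\le K$ and $\int|x|^2p\le K$. Put $\theta=1/(d+4)$.

\begin{lemma}\label{lem:cont}
For $p,\tilde p\in\mathcal P_K$ and $q\ge1$ we have $\int|\ln p|^qp\le C$ and $|h(p)-h(\tilde p)|\le C\|p-\tilde p\|_2^\theta$, with constants depending only on $d,K,q$.
\end{lemma}

\begin{proof}
H\"older's inequality with the weight $1+|x|^2$ gives $\int p^{1-2\theta}\le C$, and the first claim follows. Let $u=|p-\tilde p|$. The function $x\ln x$ is H\"older continuous of order $1-\theta$ on $[0,K]$. So, with $\beta=\theta/(1+2\theta)$,
\[
|h(p)-h(\tilde p)|\le C\int u^{1-\theta}\le C\Big(\int u^2\Big)^{\beta}\Big(\int u^{1-2\theta}\Big)^{1-\beta}\le C\|u\|_2^{2\beta}.
\]
It remains to note that $2\beta\ge\theta$ and $\|u\|_2\le C$.
\end{proof}

In the rest of this section $X$ is admissible of order $k$. There is $c\in(0,1/2]$ such that $|\phi(t)|\le(1+|t|^2)^{-c}$ for all $t$. Near the origin this follows from isotropy, and near infinity from the Fourier decay. In between we use that $|\phi(t)|<1$ for $t\ne0$, since otherwise $|\phi(jt)|=1$ for all integers $j$. Now let
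\begin{equation}\label{eq:R}
R=\sum_ib_iX_i+\tau G,\qquad \|b\|_\infty\le\rho,\qquad v=|b|^2+\tau^2 .
\end{equation}
By concavity, $\ln(1+b_i^2|t|^2)\ge(b_i/\rho)^2\ln(1+\rho^2|t|^2)$. Therefore
\begin{equation}\label{eq:fourier}
|\E e^{\ii\scal tR}|\le(1+\rho^2|t|^2)^{-cv/\rho^2}.
\end{equation}
If $v$ is bounded below, we obtain any prescribed polynomial rate of decay by fixing $\rho$ small enough.

The next lemma bounds logarithmic derivatives. The second step of its proof reproduces Bobkov's estimate \cite{B19} for moments of the score, applied along lines in $\R^d$.

\begin{lemma}\label{lem:score}
For all integers $M,q\ge2$ there are $\rho,C>0$ with the following property. If $R$ is as in \eqref{eq:R}, with $\tau>0$ and $1/2\le v\le1$, then its density $r$ satisfies
\[
\E\Big|\frac{\partial^\beta r}{r}(R)\Big|^q\le C\qquad\text{for }|\beta|\le M.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $L=M(q+1)$. Distribute the indices among $L$ sets so that the corresponding sums of $b_i^2$ differ by at most $\rho^2$, and split the Gaussian part equally. This writes $R$, in law, as a sum of $L$ independent blocks of the form \eqref{eq:R}. For small $\rho$, each has variance parameter at least $1/(4L)$. By \eqref{eq:fourier} we may fix $\rho$ so that the density $f$ of any block, and its derivatives up to order $d+1$, are bounded by $C$.

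Consider the cubes $Q_z=z+[0,1]^d$, $z\in\mathbb Z^d$, and let $m_z=\int_{Q_z}f$. The interpolation inequality for Sobolev norms \cite[Theorem 5.2]{AF03} gives
\[
\|\nabla f\|_{L^1(Q_z)}\le C\|f\|_{L^1(Q_z)}^{d/(d+1)}\|f\|_{W^{d+1,1}(Q_z)}^{1/(d+1)}\le Cm_z^{d/(d+1)}.
\]
Summing and applying H\"older's inequality, we get
\begin{equation}\label{eq:TV}
\int|\nabla f|\le C\Big(\sum_z(1+|z|^2)m_z\Big)^{\frac d{d+1}}\Big(\sum_z(1+|z|^2)^{-d}\Big)^{\frac1{d+1}}\le C.
\end{equation}

\emph{Step 2.} Fix a coordinate vector $e$. Realize a block $Y$ by choosing $(Y,u)$ uniformly under the graph of $f$. Let $J$ be the maximal open segment through $Y$, parallel to $e$, on which $f>u$. Given $(u,J)$, the point $Y$ is uniform on $J$. On each line, the number of components of $\{f>u\}$ integrates in $u$ to half the total variation of $f$. Hence the length of $J$ satisfies $\E|J|^{-1}=\frac12\int|\partial_ef|\le C$, by \eqref{eq:TV}.

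Let $T$ be the sum of $q+1$ blocks, and condition on their segments, of lengths $\ell_0,\dots,\ell_q$. Then $T$ is a fixed vector plus $Ze$, where $Z$ is a sum of independent variables uniform on $[0,\ell_j]$. Let $g$ be the density of $Z$. By Brunn's concavity principle, $g^{1/q}$ is concave on $[0,\sum_j\ell_j]$. It is symmetric about the midpoint, and near $0$ it is linear with slope $(q!\prod_j\ell_j)^{-1/q}$. This slope therefore bounds $|(g^{1/q})'|$. So the conditional $q$th absolute moment of $\xi=-g'(Z)/g(Z)$ is
\[
q^q\int|(g^{1/q})'|^q\le\frac{q^q}{q!}\sum_{j=0}^q\prod_{i\ne j}\ell_i^{-1}.
\]
The lengths are independent, so $\E|\xi|^q\le C$. Conditional integration by parts gives $\E\,\partial_eF(T)=\E\,\xi F(T)$ for $F\in C_c^\infty(\R^d)$.

\emph{Step 3.} Use a separate group of $q+1$ blocks for each of the $|\beta|$ derivatives. We get independent variables $\xi_1,\dots,\xi_{|\beta|}$ with $\E\,\partial^\beta F(R)=\E\,\xi_1\cdots\xi_{|\beta|}F(R)$. Thus $(-1)^{|\beta|}(\partial^\beta r/r)(R)=\E[\xi_1\cdots\xi_{|\beta|}\mid R]$, and Jensen's inequality finishes the proof.
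\end{proof}

Consider the convex sets $\Omega_n(\rho)=\{a\in\R^n:\|a\|_\infty\le\rho,\ |a|\le1\}$. Derivatives with respect to the weights are denoted by $\partial_i$, $\partial^\mu$ and $\partial^\nu$. We call a function $F$ \emph{$k$-flat in $a_i$} if $\partial_i^jF=0$ on $\{a_i=0\}$ for $1\le j<k$. This property passes to derivatives of $F$ in the other variables. Let $a'$ be $a$ with its $i$th coordinate replaced by zero. For such $F$, Taylor's formula gives
\begin{equation}\label{eq:flat}
|F(a)-F(a')|\le|a_i|^k\sup_{[a',a]}|\partial_i^kF|,\qquad |\partial_i^jF(a)|\le|a_i|^{k-j}\sup_{[a',a]}|\partial_i^kF|\quad(1\le j<k).
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $M\ge k$ be an integer and suppose that $\E|X|^s<\infty$ for some $s>M$. There are $\rho,C>0$ such that for every $n$ the function $D$ is continuous on $\Omega_n(\rho)$ and of class $C^M$ in its interior. There, $D(a)=h(G)+\int p_a\ln p_a$ may be differentiated under the integral sign, and for $|\nu|\le M$:
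\begin{itemize}
\item[(a)] $|\partial^\nu D|\le C$;
\item[(b)] $\partial^\nu D(a)-\partial^\nu D(0)\to0$ as $\|a\|_\infty\to0$, uniformly in $n$ and $\nu$;
\item[(c)] $D$ is $k$-flat in every variable.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\chi(t)=e^{|t|^2/2}\phi(t)$. The characteristic function of $S_a$ is
\begin{equation}\label{eq:psi}
\psi_a(t)=e^{-|t|^2/2}\prod_{i=1}^n\chi(a_it).
\end{equation}
For small $\rho$, \eqref{eq:fourier} shows that all $p_a$ with $a\in\Omega_n(\rho)$ belong to one class $\mathcal P_K$, and that $a\mapsto p_a\in L^2$ is continuous. By Lemma \ref{lem:cont}, $D$ is continuous. From now on $a$ is an interior point, so $S_a$ has a Gaussian part and $p_a>0$.

Fix a set $I$ of at most $M$ indices and a multi-index $\nu$ supported in $I$, with $1\le|\nu|\le M$. Write $S_a=U+R$, where $U=\sum_{i\in I}a_iX_i$. If $M\rho^2\le1/2$, then $R$ is of the form \eqref{eq:R} with $1/2\le v\le1$ and $\tau>0$. Let $r$ be its density. Differentiating the identity $\chi(a_it)=\E\exp(\ii a_i\scal t{X_i}+a_i^2|t|^2/2)$, we find
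\[
\partial^\nu\psi_a(t)=\sum_{|\beta|\le2|\nu|}\E\big[Q_{\nu\beta}\,e^{\ii\scal tU}\big](-\ii t)^\beta\,\E e^{\ii\scal tR}.
\]
Here $Q_{\nu\beta}$ is a polynomial in $(a_i,X_i)_{i\in I}$ with $|Q_{\nu\beta}|\le C(1+\sum_{i\in I}|X_i|)^{|\nu|}$. By \eqref{eq:fourier}, for small $\rho$,
\begin{equation}\label{eq:dom}
|\partial^\nu\psi_a(t)|\le C(1+|t|)^{-d-1},
\end{equation}
and the same holds for $\nu=0$. By Fourier inversion, $p_a(x)$ is of class $C^M$ in $a$, with $\partial^\nu p_a(x)=\sum_\beta\E[Q_{\nu\beta}\,\partial^\beta r(x-U)]$. Equivalently,
\[
\frac{\partial^\nu p_a}{p_a}(S_a)=\E\Big[\sum_\beta Q_{\nu\beta}\frac{\partial^\beta r}{r}(R)\ \Big|\ S_a\Big].
\]
The variables $Q_{\nu\beta}$ are independent of $R$. Lemma \ref{lem:score}, with $2M$ derivatives and $q\ge s$, therefore gives
\begin{equation}\label{eq:scorea}
\int|\partial^\nu p_a/p_a|^{s/|\nu|}\,p_a\le C.
\end{equation}

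We have $\partial^\nu(p_a\ln p_a)=p_aW$. The function $W$ is a linear combination of $(\ln p_a)\,\partial^\nu p_a/p_a$ and of products $\prod_j(\partial^{\mu_j}p_a/p_a)$ with $\sum_j\mu_j=\nu$. Fix $1<w<s/M$. By \eqref{eq:scorea}, Lemma \ref{lem:cont} and H\"older's inequality, $\int|W|^wp_a\le C$. Thus for every Borel set $A$,
\[
\int_A|\partial^\nu(p_a\ln p_a)|\le C\,\Prob(S_a\in A)^{1-1/w},
\]
and this too holds for $\nu=0$. Since $p_a\in\mathcal P_K$, the family of all functions $\partial^\nu(p_a\ln p_a)$, over all $n$, $a$ and $\nu$, is uniformly integrable and tight. By Vitali's theorem, pointwise convergence within this family implies convergence in $L^1$. In particular, these functions depend continuously on $a$ in $L^1$. The fundamental theorem of calculus and Fubini's theorem now justify differentiation under the integral sign, and (a) follows.

For (b) we may assume by symmetry that $I=\{1,\dots,M\}$, which leaves finitely many $\nu$. Take any sequence of interior points, in arbitrary dimensions, with $\|a\|_\infty\to0$. For fixed $t$ we have $|\chi(a_it)-1|\le C_t|a_i|^3$, while $\sum_i|a_i|^3\le\|a\|_\infty$. So $\prod_{i\notin I}\chi(a_it)\to1$, and $\partial^\nu\psi_a(t)$ tends to its value at $a=0$. By \eqref{eq:dom} the same is true of $\partial^\nu p_a(x)$. As $p_0=\gamma>0$, it is true of $\partial^\nu(p_a\ln p_a)(x)$, and Vitali's theorem gives (b).

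Finally, $\chi(t)=1+O(|t|^k)$ near zero. By \eqref{eq:psi}, $\psi_a(t)$ is $k$-flat in every variable. Hence so are $p_a(x)$, $p_a(x)\ln p_a(x)$ and $D$.
\end{proof}

By (a), derivatives of $D$ of order less than $M$ extend continuously to the boundary of $\Omega_n(\rho)$. We next compute the Taylor polynomial at the origin. Give the variable $y_j$ the \emph{weight} $j$, and write $\sigma(a)=(\sigma_j(a))_j$.

\begin{lemma}\label{lem:taylor}
Under the assumptions of Lemma \ref{lem:smooth}, the Taylor polynomial of $D$ at $0$ of degree $M$ is $P(\sigma(a))$. Here $P$ is a polynomial, independent of $n$, in the variables $y_j$ with $3\le j\le M$ and $\kappa_j\ne0$. It is the sum of $\sum_{3\le j\le M/2}c_jy_j^2$ and of monomials of degree at least three whose weights are even and at most $M$.
\end{lemma}

\begin{proof}
For fixed $n$ and $t$, \eqref{eq:psi} gives
\[
\psi_a(t)=e^{-|t|^2/2}\exp\Big(\sum_{j=3}^M\frac{\sigma_j(a)}{j!}\scal{\kappa_j}{(\ii t)^{\otimes j}}\Big)+o(|a|^M).
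\]
By \eqref{eq:dom} we may invert the Taylor coefficients one at a time. So the Taylor polynomial of $p_a$ is $\gamma(1+u)$, where $u$ is a polynomial in the $\sigma_j$ without constant term. Its coefficients are Hermite polynomials in $x$, orthogonal in $L^2(\gamma)$ to all polynomials of degree at most two. The linear part of $u$ is $\sum_j\sigma_j\mathsf H_j$, where
\[
\mathsf H_j=\frac{(-1)^j}{j!\,\gamma}\scal{\kappa_j}{\nabla^{\otimes j}\gamma},\qquad\int\mathsf H_j^2\gamma=2c_j,\qquad\int\mathsf H_i\mathsf H_j\gamma=0\quad(i\ne j).
\]
The Taylor polynomial of $p_a\ln p_a$ is obtained by truncating $\gamma[(1+u)\ln\gamma+u+u^2/2-u^3/6+\cdots]$ at weight $M$. On integration, the terms $\gamma u\ln\gamma$ and $\gamma u$ vanish, and $\gamma\ln\gamma$ cancels $h(G)$. Monomials of odd weight can be discarded because $D$ is even.
\end{proof}

\section{Proof of Theorem \ref{thm:concave}}\label{sec:concave}

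Apply Lemmas \ref{lem:smooth} and \ref{lem:taylor} with $M=2k$. The Taylor polynomial of $D$ is then $c_k\sigma_k^2$. The function $E=D-c_k\sigma_k^2$ is $k$-flat in every variable, and its derivatives of order at most $2k$ vanish at the origin. Let $\e=\eta c_k$. The derivatives of $\sigma_k^2$ of order $2k$ are constant. So by Lemma \ref{lem:smooth}(b) there is $\rho>0$, independent of $n$, such that
\[
|\partial^\nu E|\le\e\quad\text{in the interior of }\Omega_n(\rho)\text{ whenever }|\nu|=2k.
\]
We take $\delta=\rho^2$.

Let $a$ be an interior point with nonnegative coordinates, and fix $i$. Replace the coordinates $a_j$, $j\ne i$, by zero, one at a time. By \eqref{eq:flat} applied to $\partial_i^kE$, the step for $a_j$ changes $\partial_i^kE$ by at most $\e a_j^k$. We end on the $i$th axis, where Taylor's formula at the origin gives $|\partial_i^kE|\le\e a_i^k$. Hence
\[
|\partial_i^kE(a)|\le\e\sigma_k(a).
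\]
Now use \eqref{eq:flat} again, in one variable for the first two bounds below and in two variables for the third:
\[
|\partial_iE|\le\e\sigma_ka_i^{k-1},\qquad|\partial_i^2E|\le\e\sigma_ka_i^{k-2},\qquad|\partial_i\partial_jE|\le\e(a_ia_j)^{k-1}\quad(i\neq j).
\]
Suppose that all $a_i>0$ and pass to the variables $\lambda_i=a_i^2$. Since $\partial_{\lambda_i}=(2a_i)^{-1}\partial_i$, we get
\[
|\partial_{\lambda_i}E|\le\frac\e2\sigma_ka_i^{k-2},\qquad|\partial^2_{\lambda_i}E|\le\frac\e2\sigma_ka_i^{k-4},\qquad|\partial_{\lambda_i}\partial_{\lambda_j}E|\le\frac\e4(a_ia_j)^{k-2}\quad(i\ne j).
\]
For $w\in\R^n$, the Cauchy--Schwarz inequality gives $(\sum_ia_i^{k-2}|w_i|)^2\le\sigma_k\sum_ia_i^{k-4}w_i^2$. Therefore
\[
|\nabla_\lambda^2E[w,w]|\le\e\,\sigma_k\sum_ia_i^{k-4}w_i^2 .
\]
On the other hand, $\sigma_k=\sum_i\lambda_i^{k/2}$ and $k\ge3$, so
\[
\nabla^2_\lambda(\sigma_k^2)[w,w]\ge\frac{k(k-2)}2\,\sigma_k\sum_ia_i^{k-4}w_i^2\ge\sigma_k\sum_ia_i^{k-4}w_i^2,\qquad\partial_{\lambda_i}(\sigma_k^2)=k\sigma_ka_i^{k-2}.
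\]
Thus both functions $\e\sigma_k^2\pm E=\eta\Phi\pm E$ are convex and nondecreasing in $\lambda$ in the interior of the set in the theorem. By continuity the same holds on the whole set. Since $H=h(G)-\Phi-E$, this is the second assertion. The first follows because $\Phi$ is strictly convex and strictly increasing in each variable. \qed

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

We first show that adding a small independent summand changes the entropy very little on average over the weights. Concavity transfers this estimate to equal weights, where it implies Fourier decay.

Assume that \eqref{eq:BNT} is concave for $n=3$. For $\lambda,r\in[0,1]$ let $p_{\lambda,r}$ be the density of $\sqrt\lambda X_1+\sqrt{1-\lambda}X_2+rX_3$, and let $g_r(\lambda)=h(p_{\lambda,r})$. These densities lie in one class $\mathcal P_K$, so $|g_r|\le C$. By the assumption and scaling, each $g_r$ is concave. Hence the functions $g_r$ have a common Lipschitz constant on $[1/4,3/4]$.

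The vector $W=X_1-X_2$ has a bounded density. For a unit vector $\omega$ and any $x,L>0$,
\[
\Prob(|\scal\omega W|\le x)\le CL^{d-1}x+\Prob(|W|>L)\le C(L^{d-1}x+L^{-2}).
\]
With $b=1/(d+1)$ and $L=x^{-b}$, this is at most $Cx^{2b}$. Taking $x=|t|^{-1/2}$, we deduce that for $|t|\ge1$,
\[
\int_{1/2}^2|\phi(yt)|^2\dd y=\E\int_{1/2}^2\cos(y\scal tW)\dd y\le2\,\E\min\{1,|\scal tW|^{-1}\}\le C|t|^{-b}.
\]
The final bound is trivial for $|t|<1$. We also have $|1-\phi(rt)|^2\le4(r|t|)^b$. Apply Plancherel's identity and substitute $u=\sqrt\lambda\,t$ and $y=\sqrt{(1-\lambda)/\lambda}$. Since $\phi\in L^2$,
\[
\int_{1/4}^{3/4}\|p_{\lambda,r}-p_{\lambda,0}\|_2^2\,\dd\lambda\le Cr^b\int_{\R^d}|\phi(u)|^2|u|^b\int_{1/2}^2|\phi(yu)|^2\dd y\,\dd u\le Cr^b.
\]
Lemma \ref{lem:cont} and Jensen's inequality give $\int_{1/4}^{3/4}|g_r-g_0|\le Cr^{b\theta/2}$. The integrand is bounded and Lipschitz, uniformly in $r$. Hence
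\begin{equation}\label{eq:point}
g_r(1/2)-g_0(1/2)\le Cr^{b\theta/4}.
\end{equation}

Let $T=(X_1+X_2)/\sqrt2$. The left side of \eqref{eq:point} is the mutual information of $X_3$ and $T+rX_3$. It equals the average relative entropy of the law of $T+rX_3$ given $X_3$ with respect to the unconditional law. By Pinsker's inequality, relative entropy is at least half the squared modulus of the difference of the characteristic functions at any point $t$. So
\[
g_r(1/2)-g_0(1/2)\ge\frac12|\phi(t/\sqrt2)|^4\,\E\big|e^{\ii r\scal t{X_3}}-\phi(rt)\big|^2=\frac12|\phi(t/\sqrt2)|^4\big(1-|\phi(rt)|^2\big).
\]
For $|t|\ge1$ take $r=1/|t|$. Since $X$ has a density, $\max_{|u|=1}|\phi(u)|<1$. Thus $|\phi(t/\sqrt2)|^4\le C|t|^{-b\theta/4}$, which proves the first assertion.

The implication (i)$\Rightarrow$(ii) is Theorem \ref{thm:concave}, the Gaussian case being trivial. The implication (ii)$\Rightarrow$(iii) follows as in Corollary \ref{cor:powers}. If (iii) holds, the first assertion shows that $\phi(t/\sqrt N)^N$ decays polynomially, which gives (i). \qed

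\section{Proof of Theorem \ref{thm:signs}}\label{sec:signs}

With signs, the leading term $c_k\sigma_k^2$ may vanish, and we need an expansion of higher order.

\begin{lemma}\label{lem:expansion}
Let $X$ be admissible with all moments finite. For an integer $L\ge1$ let $J=\{3\le j\le3L+1:\kappa_j\ne0\}$. There are $\rho,C>0$ and a polynomial in $(y_j)_{j\in J}$ of the form
\[
P(y)=\sum_{j\in J}c_jy_j^2+(\text{monomials of even weight and of degree at least three})
\]
such that, for every $n$, the function $E(a)=D(a)-P(\sigma(a))$ satisfies $|\partial^\mu E(a)|\le C\|a\|_\infty^L$ on $\Omega_n(\rho)$ for $|\mu|\le2$.
\end{lemma}

\begin{proof}
Let $N=3L$ and apply Lemma \ref{lem:smooth} with $M=\max\{k,3N+8\}$. Let $T$ be the Taylor polynomial of $D$ at $0$ of degree $N+1$. For $|\mu|\le2$,
\[
|\partial^\mu(D-T)(a)|\le\sup_{0\le t\le1}\sum_{|\nu|=N+2-|\mu|}|a^\nu|\,|\partial^{\mu+\nu}D(ta)|.
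\]
The function $D$ is $3$-flat in every variable. So \eqref{eq:flat} gains a factor $|a_i|^{3-\nu_i}$ for each $i\notin\supp\mu$ with $\nu_i\in\{1,2\}$, and only derivatives of order at most $M$ are needed for this. The term with index $\nu$ is therefore at most
\[
C\prod_{i\in\supp\mu}|a_i|^{\nu_i}\prod_{i\in\supp\nu\setminus\supp\mu}|a_i|^{\max\{\nu_i,3\}}.
\]
Up to permutations of the indices outside $\supp\mu$, the number of multi-indices $\nu$ is bounded independently of $n$. For $j\ge1$ we have $\sum_i|a_i|^{\max\{j,3\}}\le\|a\|_\infty^{\max\{j,3\}-2}\le\|a\|_\infty^{j/3}$. So the whole sum is at most $C\|a\|_\infty^{N/3}$.

By Lemma \ref{lem:taylor}, $T$ has the required form, except that the squares $c_j\sigma_j^2$ with $2j>N+1$ are missing. We may add them, because they and their derivatives of orders one and two are $O(\|a\|_\infty^{2j-4})$, and $2j-4\ge L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
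The integer $m$ exists. Otherwise $X_1-X_2$ would have Gaussian moments, and $X$ would be Gaussian by Cram\'er's theorem. Fix an odd $l\ge3$ with $\kappa_l\neq0$, taking $l=3$ in part (b). Throughout, $n$ is large.

\emph{Reduction to a polynomial.} If $a\in S^{n-1}$ and $D(a)\le D(a^*)$, then \eqref{eq:diag} and Lemma \ref{lem:cumulant} give $\|a\|_\infty^m\le\sigma_m(a)\le Cn^{-1/2}$. So $a$ lies in $\Omega=\Omega_n(n^{-1/(3m)})$, where $D$ is continuous. Thus $D$ attains its minimum on the sphere, and all minimizers lie in $\Omega$. Put $K=m+l+1$ and apply Lemma \ref{lem:expansion} with $L=3mK$. Then $l,m\in J$ and
\begin{equation}\label{eq:E}
\partial^\mu E=O(n^{-K})\quad\text{on }\Omega,\qquad|\mu|\le2.
\end{equation}

Write $P=P_0+P_1$, where $P_0$ collects the monomials involving only even indices. As all weights are even, each monomial of $P_1$ has at least two factors with odd indices. Hence for $y$ near zero,
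\begin{equation}\label{eq:odd}
\frac12\sum_{j\in J\text{ odd}}c_jy_j^2\le P_1(y)\le2\sum_{j\in J\text{ odd}}c_jy_j^2.
\end{equation}

Let $a\in S^{n-1}\cap\Omega$. For even $j$ put $\bar y_j=n^{1-j/2}$ and $\tau_j=\sigma_j(a)-\bar y_j$. Since $\sum_i(a_i^2-1/n)=0$, the number $\tau_j$ is the sum over $i$ of the first-order Taylor remainders of $x^{j/2}$ at $1/n$, evaluated at $a_i^2$. Comparing second derivatives on $[0,\|a\|_\infty^2]$, we get $0\le\tau_j\le C\|a\|_\infty^2\tau_m$ for even $j>m$ in $J$. For these $j$ we also have $0\le y_j\le\|a\|_\infty^2y_m$ on the segment from $\bar y$ to $\bar y+\tau$. On this segment, therefore, $\partial P_0/\partial y_m=(2c_m+o(1))y_m$ and $\partial P_0/\partial y_j=O(y_m)$. Integrating along it, we find that $V(a)=P(\sigma(a))-P_0(\bar y)$ satisfies
\begin{equation}\label{eq:V}
V(a)=(1+o(1))\,c_m\big(\sigma_m(a)^2-n^{2-m}\big)+P_1(\sigma(a)),
\end{equation}
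uniformly on $S^{n-1}\cap\Omega$. Note that $D=P_0(\bar y)+V+E$ and $P_0(\bar y)=(1+o(1))c_mn^{2-m}$.

\emph{Part (a).} For integers $q\ge2$ and $x\ge0$ we have $x^q-1-q(x-1)\ge(x-1)^2\ge(\sqrt x-1)^2$. Use this with $q=m/2$ and $x=na_i^2$, together with $\sigma_m^2-n^{2-m}\ge2n^{1-m/2}\tau_m$. By \eqref{eq:odd} and \eqref{eq:V},
\begin{equation}\label{eq:Vlow}
V(a)\ge c_mn^{2-m}|a-b|^2+\tfrac12c_l\sigma_l(a)^2,\qquad b=n^{-1/2}(\sgn a_i)_{i\le n},
\end{equation}
where $\sgn0=1$.

The function $V$ vanishes at the vectors described in (a). So a minimizer $a$ has $V(a)=O(n^{-K})$. As $\sigma_l$ is $l$-Lipschitz on the unit ball, \eqref{eq:Vlow} gives
\[
n^{-l/2}\Big|\sum_i\sgn a_i\Big|=|\sigma_l(b)|=O(n^{(m-K)/2})=o(n^{-l/2}).
\]
Hence $\sum_i\sgn a_i=0$, and $b$ is one of the vectors in (a).

The function $E$ is even and symmetric. So $\nabla E(b)$ is fixed by the permutations that fix $b$, and changes sign under those that send $b$ to $-b$. It is therefore a multiple of $b$. Since $\scal b{a-b}=-|a-b|^2/2$, Taylor's formula and \eqref{eq:E} give $|E(a)-E(b)|\le Cn^{1-K}|a-b|^2$. Consequently
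\[
0\ge D(a)-D(b)\ge(c_mn^{2-m}-Cn^{1-K})|a-b|^2,
\]
and $a=b$. The minimum is $P_0(\bar y)+O(n^{-K})$.

\emph{Part (b).} Now $m=4$ and $K=8$. Write $a_i=\e_i\sqrt{(1+z_i)/n}$, with $\e_i=\pm1$ and $\sum_iz_i=0$. The integer $\Sigma=\sum_i\e_i$ is odd, and
\[
\sigma_4=n^{-1}+n^{-2}|z|^2,\qquad n^{3/2}\sigma_3=\Sigma+\tfrac32\scal\e z+O(|z|^2).
\]
Consider first the test vector with $\Sigma=1$ and $z_i=-\frac2{3n}(\e_i-\frac1n)$. It has $|z|^2\le\frac4{9n}$ and $\sigma_j=O(n^{-5/2})$ for every odd $j\in J$. For this vector \eqref{eq:odd} and \eqref{eq:V} give $V\le(2c_4+o(1))n^{-3}\cdot\frac4{9n}$. Comparing with it, we see that every minimizer satisfies
\[
|z|^2\le\frac{4+o(1)}{9n},\qquad\sigma_3=O(n^{-2}).
\]
Thus $|\Sigma+\frac32\scal\e z|\le C_0n^{-1/2}$ for a constant $C_0$, while $\frac32|\scal\e z|\le\frac32\sqrt n|z|\le1+o(1)$. It follows that $|\Sigma|=1$. After a permutation and a global change of sign, $\e$ is a fixed vector with $\Sigma=1$, and $z$ lies in the convex set
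\[
Z=\Big\{z:\ \sum_iz_i=0,\quad|z|^2\le\frac1n,\quad\Big|1+\frac32\scal\e z\Big|\le C_0n^{-1/2}\Big\}.
\]

We claim that $D$ is a strictly convex function of $z\in Z$. Put $y_j=\sigma_j(a)=n^{-j/2}\sum_i\e_i^j(1+z_i)^{j/2}$. On $Z$ we have $\sum_i|z_i|\le1$, so $y_4=(1+o(1))/n$ and $y_j=O(n^{-2})$ for $j\ne4$. Hence $\partial P/\partial y_4=(2c_4+o(1))/n$, and $\partial P/\partial y_j=O(n^{-2})$ for $j\ne4$. Along a segment in $Z$ traversed with unit speed, $\ddot y_4=2n^{-2}$ and $\ddot y_j=O(n^{-j/2})$. The Hessian of $P$ is positive definite near zero. Therefore
\[
\frac{\dd^2}{\dd t^2}P(y)=\nabla^2P[\dot y,\dot y]+\sum_{j\in J}\frac{\partial P}{\partial y_j}\ddot y_j\ge(4c_4+o(1))n^{-3}-O(n^{-7/2}).
\]
By \eqref{eq:E}, the second derivative of $E$ along the segment is $O(n^{-8})$. This proves the claim.

So the minimizer in $Z$ is unique, and it is invariant under the permutations that fix $\e$. Thus $z_i=z_\pm$ according as $\e_i=\pm1$. The first and third conditions defining $Z$ give $z_\pm=\mp\frac2{3n}+O(n^{-3/2})$, which yields the formulas for $u_n$ and $v_n$. The minimum is $P_0(\bar y)+O(n^{-4})$.
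\end{proof}

\section{Sharpness of the assumptions}\label{sec:examples}

In this section $d=1$. Both examples are built in stages, and the constants at a given stage may depend on the earlier ones.

\begin{prop}\label{prop:decay}
Let $w:[0,\infty)\to(0,1]$ decrease to zero, with $t^\e w(t)\to\infty$ for every $\e>0$. There is a density $f$ with $\gamma/2\le f\le3\gamma/2$, whose characteristic function is $O(w(|t|))$, such that for no $n\ge2$ is $a^*=n^{-1/2}(1,\dots,1)$ a local maximizer in Problem \ref{prob}.
\end{prop}

\begin{proof}
We take $f(x)=\gamma(x)(1+\sum_{j\ge1}\e_j\sin\omega_jx)$, with $\e_j=2^{-j-1}w(2\omega_j)$ and $\omega_j\to\infty$ chosen below. The $j$th term contributes at most $\e_je^{-(|t|-\omega_j)^2/2}\le2^{-j}(w(|t|)+e^{-t^2/8})$ to the characteristic function. So only the last property needs proof.

Let $F_j(x)=1+\sum_{i\le j}\e_i\sin\omega_ix$, and let $g$ be a standard Gaussian vector in $\R^n$. If the summands have density $\gamma F_j$ and $|a|=1$, then their weighted sum has density $\gamma u_{j,a}$, where
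\[
u_{j,a}(x)=\E\Big[\prod_{i=1}^nF_j(g_i)\ \Big|\ \scal ag=x\Big]\in[2^{-n},2^n].
\]
For functions with values in a fixed compact subset of $(0,\infty)$ we have $|h(\gamma u)-h(\gamma\tilde u)|\le C\int(1+x^2)|u-\tilde u|\gamma$. We expand the product into exponentials and use
\[
\E\big[e^{\ii\scal\xi g}\mid\scal ag=x\big]=e^{\ii\scal\xi ax}\,e^{-\operatorname{dist}(\xi,\R a)^2/2}.
\]

Fix $\omega_1,\dots,\omega_{j-1}$ and $2\le n\le j$, and let $\omega=\omega_j\to\infty$. Let $a$ be a unit vector at angle $\omega^{-1/2}$ from $a^*$. The frequencies are $\xi=\omega\zeta+O(1)$ with $\zeta\in\{-1,0,1\}^n$. Those with $\zeta=0$ add up to $u_{j-1,a}$, which differs from $u=u_{j-1,a^*}$ by $O((1+|x|)\omega^{-1/2})$. All the others are at distance at least $c\sqrt\omega$ from $\R a$, and contribute $O(e^{-c\omega})$. At $a^*$ the frequencies with $\zeta\ne0$ are again negligible, except for $\xi=\pm\omega(1,\dots,1)$. These two contribute
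\[
v(x)=2^{1-n}\e_j^n\cos(\sqrt n\,\omega x-n\pi/2).
\]
By uniform convexity of $x\ln x$ on bounded intervals,
\[
h(\gamma(u+v))\le h(\gamma u)-\int\gamma v\,(1+\ln(\gamma u))-c\int\gamma v^2.
\]
The first integral is $O(1/\omega)$, by integration by parts. Altogether,
\[
h(\gamma u_{j,a})-h(\gamma u_{j,a^*})\ge c\,\e_j^{2n}-C\omega^{-1/2},
\]
which is positive for large $\omega$ by the assumption on $w$.

Choose $\omega_j\ge j$ so large that these gaps are positive for all $2\le n\le j$. Make it also so large, and hence $\e_j$ so small, that each gap from an earlier stage changes by at most $2^{-j-1}$ times its original size. Then all the gaps remain positive for $f$.
\end{proof}

The densities $\gamma F_j$ are admissible after normalization, and equal weights fail for them whenever $2\le n\le j$. So $n_0$ in Theorem \ref{thm:max} cannot be a universal constant.

\begin{prop}\label{prop:moments}
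For every $k\ge3$ and $s<2k$ there is an isotropic $X$ of order $k$, with polynomial Fourier decay and $\E|X|^s<\infty$, for which $H$ is not concave on $[0,\delta]^2$ for any $\delta\in(0,1/2]$.
\end{prop}

\begin{proof}
We take $X=(Z+G')/\sqrt2$, where $Z$ is isotropic of order $k$ and $G'$ is an independent standard Gaussian. Since $1^2+7^2=5^2+5^2$ and $H$ is symmetric, it suffices to arrange that
\begin{equation}\label{eq:gap}
h(bZ_1+7bZ_2+G)>h(5bZ_1+5bZ_2+G)
\end{equation}
for a sequence $b\to0$. We may assume that $s\ge k$. Fix $s<s'<2k$ and $s'/(2k)<\alpha<1$.

Let $\mu$ be a compactly supported isotropic law of order $k$ that dominates a positive multiple of Lebesgue measure on $[-1,1]$. One is obtained by truncating $\gamma$ far from the origin and adding a small polynomial on $[-1,1]$. For large $A$ put $w=A^{-s'}$ and $b=A^{-\alpha}$. Let $\nu$ be the signed measure on $[-1,1]$, with polynomial density of degree at most $k$, that has the same moments of orders $0,\dots,k$ as $w\delta_A$. Its density is $O(wA^k)=o(1)$. So
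\[
\mu'=\mu-\nu+w\delta_A=(1-w)\mu_0+w\delta_A
\]
is a law of the same kind as $\mu$, with the same first $k$ moments, and $\int(1+|x|^s)\,\dd|\mu'-\mu|\to0$. We claim that \eqref{eq:gap} holds for $Z\sim\mu'$ when $A$ is large.

Let $T=b_1Z_1+b_2Z_2+G$ be either of the two sums, and let $B=(B_1,B_2)$, where $B_i$ is the indicator of $\{Z_i=A\}$. Then $h(T)=h(T\mid B)+I(B;T)$. Given any value of $B$, the entropy of $T$ is $h(G)+O(b^2)$. So the values $B\ne(0,0)$ contribute equally to $h(T\mid B)$ for the two sums, up to $o(w)$.

Given $B=(0,0)$, let $U$ be $b_1Z_1+b_2Z_2$ minus its conditional mean. Then $|U|\le Cb$, and the variance of $U$ is the same for the two sums. Its cumulants of orders $3\le j<k$ are $O(w(bA)^j)$. Let $\tilde U$ be a centered Gaussian with the same variance, and let $p,\tilde p$ be the densities of $U+G$ and $\tilde U+G$. We have $\tilde p\ge\gamma/2$. Expanding $(p-\tilde p)/\gamma$ in Hermite polynomials gives
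\[
0\le h(\tilde p)-h(p)\le\int\frac{(p-\tilde p)^2}{\tilde p}\le2\sum_{j\ge3}\frac{(\E U^j-\E\tilde U^j)^2}{j!}=O\big(w^2(bA)^{2k}+b^{2k}\big).
\]
This is $o(w)$, because $2k(1-\alpha)<k<s'<2k\alpha$. Hence the two values of $h(T\mid B)$ differ by $o(w)$.

Write $\mathsf h$ for discrete entropy. For the weights $(b,7b)$, the four values of $B$ place $T$ near $0$, $bA$, $7bA$ and $8bA$. So $B$ can be recovered from $T$ with error probability $O(e^{-c(bA)^2})$, and Fano's inequality gives $I(B;T)=\mathsf h(B)-o(w)$. For equal weights the conditional law of $T$ depends only on $B_1+B_2$, so
\[
I(B;T)\le\mathsf h(B_1+B_2)=\mathsf h(B)-2w(1-w)\ln2.
\]
This proves the claim.

Now iterate the step $\mu\mapsto\mu'$. For fixed $b$, both sides of \eqref{eq:gap} are continuous in the isotropic law of $Z$ with respect to total variation, by Lemma \ref{lem:cont}. If the successive values of $A$ grow fast enough, the laws converge in the norm $\int(1+|x|^s)\,\dd|\cdot|$ and every gap survives in the limit. The limit is the required law of $Z$.
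\end{proof}

\section{Open problems}\label{sec:open}

\begin{question}
Proposition \ref{prop:moments} concerns concavity. Does Theorem \ref{thm:max} remain true under the weaker assumption $\E|X|^{2k-2}<\infty$?
\end{question}

\begin{question}
What are the maximizers on $S^{n-1}$ for large odd $n$ when two or more odd cumulants of order less than $m$ are nonzero? Several odd power sums then have to be made small at once.
\end{question}

\section{Further discussion}\label{sec:discussion}

\subsection{Channel capacities}
Suppose that $n$ users transmit independent symbols $Z_i$, drawn from a common finitely supported law with mean zero and variance one. The receiver observes $Y=\sum_i\sqrt{P_i}Z_i+G$, where $\sum_iP_i=P>0$. The largest sum rate achievable with these inputs is $h(Y)-h(G)$. In law, $Y=\sum_i\sqrt{P_i/P}\,(\sqrt PZ_i+G_i)$ with independent standard Gaussians $G_i$, and $\sqrt PZ_1+G_1$ is admissible after scaling. By Theorem \ref{thm:max}, equal powers are the unique optimal allocation once $n$ is large in terms of $P$ and the input law.

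\subsection{Wishart matrices}
Regard $GG^T$ as a random vector in the space of symmetric matrices. At a matrix with eigenvalues $t_j$, its characteristic function has modulus $\prod_j(1+4t_j^2)^{-1/4}$. So for fixed $d$ and large $n$, the normalized Wishart matrix has the largest entropy among all $\sum_ia_iG_iG_i^T$ with $a\in S_+^{n-1}$. This is a matrix version of the result of \cite{BNZ21} on nonnegative quadratic forms.

\subsection{Sources of the methods}
The leading term $c_kn^{2-k}$ of $D(a^*)$ is due to Bobkov, Chistyakov and G\"otze \cite{BCG13}. The same authors \cite{BCG14} bounded the Fisher information of convolutions by writing densities as mixtures of uniform ones. They also showed, for $d=1$, that polynomial Fourier decay is equivalent to some convolution power having finite Fisher information. The extension to higher moments of the score, used in Lemma \ref{lem:score}, is Bobkov's \cite{B19}. Treating a functional of a sum as a symmetric function of the weights, and expanding it in power sums, is a scheme of G\"otze \cite{G85}, developed in \cite{GNU17}. Lemma \ref{lem:expansion} is a version of it with control of two derivatives.

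Brazitikos, Rapaport and Tkocz \cite{BRT26} proved explicit forms of Lemma \ref{lem:cumulant} for $d=1$ and $j=3,4$. These already give the leading term of the value in Corollary \ref{cor:forms}, but not the maximizers. The averaging in Section \ref{sec:converse} follows Kaufman's proof \cite{K68} of Marstrand's projection theorem. The effect of a single cosine perturbation on two equal weights appears in \cite{L26}, and Proposition \ref{prop:decay} superposes infinitely many such perturbations. The Hermite expansion in Proposition \ref{prop:moments} is used as in \cite{WV10}.

\begin{thebibliography}{99}

\bibitem{AF03} R. A. Adams, J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{ABBN04} S. Artstein, K. Ball, F. Barthe, A. Naor, Solution of Shannon's problem on the monotonicity of entropy, J. Amer. Math. Soc. 17 (2004).

\bibitem{BNT16} K. Ball, P. Nayar, T. Tkocz, A reverse entropy power inequality for log-concave random vectors, Studia Math. 235 (2016).

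\bibitem{B86} A. R. Barron, Entropy and the central limit theorem, Ann. Probab. 14 (1986).

\bibitem{BNZ21} M. Bartczak, P. Nayar, S. Zwara, Sharp variance-entropy comparison for nonnegative Gaussian quadratic forms, arXiv:2005.11705.

\bibitem{B19} S. G. Bobkov, Moments of the scores, IEEE Trans. Inform. Theory 65 (2019).

\bibitem{BCG13} S. G. Bobkov, G. P. Chistyakov, F. G\"otze, Rate of convergence and Edgeworth-type expansion in the entropic central limit theorem, Ann. Probab. 41 (2013).

\bibitem{BCG14} S. G. Bobkov, G. P. Chistyakov, F. G\"otze, Fisher information and the central limit theorem, Probab. Theory Related Fields 159 (2014).

\bibitem{BRT26} S. Brazitikos, M. Rapaport, T. Tkocz, Hermite--Fisher bounds and stability for min-entropy power inequalities, arXiv:2609.22065.

\bibitem{CST22} G. Chasapis, S. Singh, T. Tkocz, Entropies of sums of independent gamma random variables, arXiv:2201.08284.

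\bibitem{EG23} A. Eskenazis, L. Gavalakis, On the entropy and information of Gaussian mixtures, arXiv:2308.15997.

\bibitem{ENT18} A. Eskenazis, P. Nayar, T. Tkocz, Gaussian mixtures: entropy and geometric inequalities, Ann. Probab. 46 (2018).

\bibitem{G85} F. G\"otze, Asymptotic expansions in functional limit theorems, J. Multivariate Anal. 16 (1985).

\bibitem{GNU17} F. G\"otze, A. Naumov, V. Ulyanov, Asymptotic analysis of symmetric functions, J. Theoret. Probab. 30 (2017).

\bibitem{K68} R. Kaufman, On Hausdorff dimension of projections, Mathematika 15 (1968).

\bibitem{K26} Vu Khac Ky, A proof of the Eskenazis--Nayar--Tkocz conjecture on entropy maximization for cube projections, arXiv:2611.18798.

\bibitem{L26} C. Luo, Near-Gaussian counterexamples to the Ball--Nayar--Tkocz entropy concavity conjecture, arXiv:2609.11418.

\bibitem{MNT20} M. Madiman, P. Nayar, T. Tkocz, Two remarks on generalized entropy power inequalities, arXiv:1904.02314.

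\bibitem{S26} S. Senge, LAIF: Autoresearch for the rest of us, arXiv:2612.01141, Section 10.18.1.

\bibitem{WV10} Y. Wu, S. Verd\'u, The impact of constellation cardinality on Gaussian channel capacity, Proc. 48th Allerton Conference, 2010.

\end{thebibliography}

\end{document}
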